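\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\Roman{section}.\arabic{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FS}{\mathfrak F_{\mathrm s}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bcap}{{\Cap}}
\newcommand{\bcup}{{\Cup}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Planar Para Algebras, Positivity from Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the positivity theorems of Jaffe and Liu for planar
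para algebras. We show that the algebra generated by a $\Z_N$ parafermion,
with circle parameter $\delta$, is the tensor product of a spin chain and the
Temperley--Lieb--Jones algebra with parameter $\delta/\sqrt N$. This gives at
once the consistency of the relations, the positivity of the parafermion planar
para algebra (PAPPA), and the admissible values of $\delta$. We then write the
Markov trace of a product as an expectation of a tensor product of string
Fourier transforms. This formula and one limit prove reflection positivity,
both in general and for parafermions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Planar para algebras were introduced by Jaffe and Liu \cite{JL17}. They are
planar algebras in the sense of Jones \cite{Jon99} whose boxes carry a charge
and obey parafermion statistics. Two results are central in \cite{JL17}: the
construction of a family with $C^*$ positivity, and the passage from $C^*$
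positivity to reflection positivity. We prove both at full strength, taking
only definitions from that paper. References to it follow the arXiv numbering.

\subsection{$C^*$ Positivity}
Let $\sP$ be the planar para algebra generated by one parafermion. Jaffe and
Liu treat it in three steps. They obtain consistency by averaging over
evaluation procedures (Appendix A). They obtain positivity at $\delta=\sqrt N$
from a relation in the kernel of the partition function (\S3). For general
$\delta$ they build matrix units inductively, using the basic construction, a
generalized Wenzl formula, and the bi-induction of \cite{Liu15} (Theorem 10.1).

In Theorem \ref{factor} we replace these steps by one isomorphism,
\[
\sP_m\ \cong\ (\C^N)^{\otimes m}\otimes TL_m(\delta/\sqrt N)\;.
\]
Its proof is a count: a pairing of $2m$ points has $N^m$ labellings, and a
chain of $m$ spins has $N^m$ states. What remains of the rigidity theorem is
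the case $N=1$, due to Jones \cite{Jon83}. We include the classical proof of
that case in \S\ref{general}.

The spin chain is well known. It combines the Potts spin model
\cite[Example 2.8]{Jon99} with the Fradkin--Kadanoff operators \cite{FK80},
and it appears in connection with PAPPA in \cite[\S5]{JL17} and \cite{AB25}.
Another approach to PAPPA, through Tambara--Yamagami categories, is given in
\cite{HPT16}. We have not found the factorization in the literature.

\subsection{Reflection Positivity}
This property originates with Osterwalder and Schrader \cite{OS73}. Lattice
proofs commonly use a multiplicative cone \cite{FILS78}, and Jaffe and Janssens
found the criterion for parafermions in this way \cite{JJ17}. Theorem 7.1 of
\cite{JL17} covers all subfactor planar para algebras. Its proof inserts a
square root into a symmetric picture. The parafermion criterion, Theorem 7.4,
then needs a perturbed Hamiltonian and a second limit. The later algebraic
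version \cite{JL20} passes through convolution and the Schur product theorem
of \cite{Liu16}.

In Theorem \ref{RP} we use one trace formula and Euler's limit for the
exponential. Our hypothesis is weak enough to contain the sufficient conditions
of both theorems. It is the condition familiar from Lindblad generators
\cite{Lin76}, which occurs for planar algebras in \cite{WZ25}.

The trace formula is the picture of Jaffe and Liu, with the observable treated
as one more factor. We claim no new mechanism there, and for their Theorem 7.1
taken alone the saving is modest. The gain is that a single argument serves
both theorems, and that the $C^*$ positivity needed for parafermions comes
directly from the factorization.

\section{Planar Para Algebras}

\subsection{Conventions}
Fix $q=e^{2\pi i/N}$ and $\zeta$ with $\zeta^2=q$ and $\zeta^{N^2}=1$. In a
$\Z_N$ planar para algebra $\sS$, the $m$-box spaces $\sS_m$ are
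$\Z_N$-graded, and degrees add in a diagram. Boxes are drawn upright, at
distinct heights, and $xy$ has $y$ above $x$. Isotopies that keep the boxes
upright and in the same vertical order do not change a diagram. An exchange of
heights obeys
\[
x\otimes y:=(x\otimes1)(1\otimes y)=q^{|x||y|}(1\otimes y)(x\otimes1)\;,
\]
and a full clockwise turn multiplies $x$ by $q^{|x|^2}$. Thus \emph{neutral}
boxes, those of degree zero, move freely. Our $\otimes$ is the $\otimes_+$ of
\cite{JL17}. We suppress shadings from the notation.

A closed string has value $\delta$. We write $\bcap$ and $\bcup$ for $m$ nested
caps and cups, and call $m$ parallel strings a \emph{cable}. The Markov trace
is $\tr(x)=\delta^{-m}\bcup(x\otimes1)\bcap$. The adjoint is vertical
reflection. The map $x\mapsto(x\otimes1)\bcap$ identifies $\sS_m$ with the
space $V_{2m}$ of diagrams with $2m$ ends at the bottom. It carries
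$\delta^m\tr(x^*y)$ to the form $v^*w$.

The algebra is \emph{spherical} if $\sS_0$ consists of the scalars and the left
and right closures of every $1$-box agree. A closed diagram of neutral boxes
may then be isotoped on the sphere. It is a \emph{subfactor} planar para
algebra if, in addition, each $\sS_m$ is finite dimensional and $\tr(x^*y)$ is
positive definite. In that case $\sS_m$ is a $C^*$ algebra. For $v\in V_{2m}$
and $0\le a\in\sS_{2m}$ we have $v^*av\ge0$. Also $vv^*\ge0$, as it is a
nonnegative multiple of a projection.

\subsection{String Fourier transforms and reflections}
The string Fourier transform $\FS$ is the clockwise rotation by one string. For
$x\in\sS_m$ and $X\in\sS_{2m}$ we need
\begin{align*}
\rho_\pi(x)&:=\FS^{m}(x)=(\bcup\otimes1)(1\otimes x\otimes1)(1\otimes\bcap)\;,\\
\widehat X&:=\FS^{-m}(X)=(1\otimes1\otimes\bcup)(1\otimes X\otimes1)
(\bcap\otimes1\otimes1)\;,
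\end{align*}
where each $1$ is a cable. The horizontal reflection is
$\Theta(x)=\zeta^{-|x|^2}\rho_\pi(x^*)$. For $|x|=|y|$ the twisted tensor
product is
\[
\Theta(x)\otimes_t y=\zeta^{|x|^2}\Theta(x)\otimes y=\rho_\pi(x^*)\otimes y\;.
\]
Terms with $|x|\ne|y|$ are not neutral and contribute nothing to the traces
below. So it suffices to test reflection positivity on homogeneous elements.

\subsection{The algebra generated by a parafermion}
The unshaded algebra $\sP$ is spanned by tangles labelled by a $1$-box $c$ of
degree one. The ground field is $\C(\delta)$, or $\C$ if $\delta$ is a number.
A labelled tangle in general position is a word in caps $\cap_i$ and cups
$\cup_i$, on strings $i$ and $i+1$, and labels $c_i$ on string $i$. In this
notation the definition of $\sP$ imposes the following relations.
\begin{itemize}
\item[(P1)] $\cup_{i+1}\cap_i=\cup_i\cap_{i+1}=1$. A cap or cup may exchange
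heights with a cap, cup, or label on other strings.
\item[(P2)] $c_i^N=1$, and $c_ic_j=q\,c_jc_i$ for $i<j$.
\item[(P3)] $c_i\cap_i=\zeta\,c_{i+1}\cap_i$ and
$\cup_ic_{i+1}=\zeta\cup_ic_i$.
\item[(P4)] $\cup_i\cap_i=\delta$, and $\cup_ic_i^k\cap_i=0$ for $0<k<N$.
\end{itemize}
Here (P1) generates isotopy with upright labels, and (P3) is the relation
$\FS(c)=\zeta c$. The rotation axiom adds nothing: a full turn of a diagram
with $r$ labels turns each label once and exchanges each pair twice, giving
$q^{r+r(r-1)}=q^{r^2}$. For real $\delta$ the relations are preserved by
$\cap_i^*=\cup_i$, $c^*=c^{-1}$, and this defines the adjoint.

Let $\pi$ be a noncrossing pairing of $2m$ points, whose arcs have left ends
$l_1<\dots<l_m$. For $\mathbf k\in\Z_N^m$, write
$c^{\mathbf k}\pi=c_{l_1}^{k_1}\cdots c_{l_m}^{k_m}\pi$.

\begin{lemma}\label{span}
The vectors $c^{\mathbf k}\pi$ span $V_{2m}$. A diagram vanishes if the number
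of labels on one of its loops is not divisible by $N$.
\end{lemma}

\begin{proof}
By (P1)--(P3), a label slides along its string at the cost of a phase. Gather
the labels of an innermost loop, and remove the loop by (P4). Repeat until no
loop is left, and then slide the labels of each arc to its left end.
\end{proof}

\section{Parafermion Planar Para Algebras}

\subsection{The spin chain}
Let $\cH_{2n}=(\C^N)^{\otimes n}$, with orthonormal basis indexed by $\Z_N^n$.
Put
\[
X\ket s=\ket{s+1}\;,\quad Z\ket s=q^s\ket s\;,\quad
u=\sum_s\ket s\;,\quad \Delta\ket s=\ket{s,s}\;.
\]
Define the unitaries
\[
c_{2j-1}=X_1\cdots X_{j-1}Z_j\;,\qquad c_{2j}=\zeta\,X_1\cdots X_jZ_j\;.
\]
Let $\cap_{2j-1}$ insert $N^{-1/4}u$ as a new $j$-th factor. Let $\cap_{2j}$
apply $N^{1/4}\Delta$ to the $j$-th factor. Set $\cup_i=\cap_i^*$.

\begin{proposition}\label{spin}
These operators satisfy {\rm(P1)--(P4)} with $\delta=\sqrt N$.
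\end{proposition}

\begin{proof}
We have $ZX=qXZ$ and $(\zeta XZ)^N=\zeta^{N}q^{N(N-1)/2}=\zeta^{N^2}=1$. This
gives (P2).

Shade the intervals between strings $2j-1$ and $2j$. Apart from the weights
$N^{\pm1/4}$, a matrix entry of a product of caps and cups counts the ways to
give one spin to each shaded region, with prescribed spins on the boundary.
Isotopy preserves this count, and the two weights in a zigzag cancel. This
proves the unlabelled part of (P1). Next,
\[
Xu=u\;,\qquad (X\otimes X)\Delta=\Delta X\;,\qquad
(Z\otimes1)\Delta=(1\otimes Z)\Delta=\Delta Z\;.
\]
Hence $c_l\cap_i=\cap_ic_l$ for $l<i$, and $c_{l+2}\cap_i=\cap_ic_l$ for
$l\ge i$. Taking adjoints completes (P1).

The first relation in (P3) follows from $Zu=\zeta^2XZu$ for odd $i$, and from
$(Z\otimes1)\Delta=(1\otimes Z)\Delta$ for even $i$. For the second, multiply
the adjoint of the first on the right by $c_ic_{i+1}=q\,c_{i+1}c_i$.

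Finally $u^*u=N$ and $\Delta^*\Delta=1$, while $u^*Z^ku=0$ and
$\Delta^*((XZ)^k\otimes1)\Delta=0$ for $0<k<N$. This is (P4).
\end{proof}

\subsection{The factorization}
Put $d=\delta/\sqrt N$. Let $\cT_{2m}$ be the Temperley--Lieb space, whose
basis is the set of noncrossing pairings of $2m$ points. Caps and cups act by
gluing, each loop being replaced by $d$. For real $d$ this space carries the
Hermitian form $\langle\pi,\sigma\rangle=d^{\,\ell}$, where $\ell$ is the
number of loops in $\pi^*\sigma$.

Let caps and cups act on both factors of $\cH_\bullet\otimes\cT_\bullet$, and
let labels act on the first. The relations (P1)--(P4) hold, with loop value
$\sqrt N\,d=\delta$. Applying a diagram to $1\otimes\emptyset$ therefore
defines a linear map
\[
\Phi:V_{2m}\longrightarrow\cH_{2m}\otimes\cT_{2m}\;.
\]

\begin{theorem}[\bf Factorization]\label{factor}
The map $\Phi$ is an isomorphism. For real $\delta$ it carries $v^*w$ to the
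tensor product of the forms on $\cH_{2m}$ and $\cT_{2m}$.
\end{theorem}

\begin{proof}
Let $\pi_\cH\in\cH_{2m}$ be the vector that $\pi$ defines in the spin chain, so
that $\Phi(c^{\mathbf k}\pi)=c^{\mathbf k}\pi_\cH\otimes\pi$. The inner product
of $c^{\mathbf k}\pi_\cH$ and $c^{\mathbf k'}\pi_\cH$ is a diagram with $m$
loops, the $j$-th of which has charge $k'_j-k_j$. By Lemma \ref{span} it is
zero for $\mathbf k\neq\mathbf k'$, and it equals $N^{m/2}$ otherwise. So for
each $\pi$, the $N^m$ vectors $c^{\mathbf k}\pi_\cH$ form a basis of
$\cH_{2m}$. Thus $\Phi$ maps a spanning family bijectively onto a basis, and it
is an isomorphism.

On each factor, cups are adjoint to caps, and the labels are unitary. Hence
$\langle\Phi v,\Phi w\rangle=\Phi(v^*w)=v^*w$.
\end{proof}

\begin{corollary}[\bf Construction]
The relations of $\sP$ are consistent, and $\sP$ is evaluable and spherical.
More precisely, $\dim\sP_m=\frac{N^m}{m+1}\binom{2m}{m}$.
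\end{corollary}

\begin{proof}
The dimension is that of $\cH_{2m}\otimes\cT_{2m}$; in particular
$\dim\sP_0=1$. The powers $c^k$ span $\sP_1$. Both closures of $c^k$ equal
$\delta$ for $k=0$, and both vanish for $0<k<N$.
\end{proof}

The null vectors of the trace form are an ideal, because a closed diagram
containing a homogeneous $x$ can be redrawn as a multiple of some $\tr(yx)$.
So whenever the form is positive semidefinite, the quotient is a subfactor
planar para algebra. For $\delta=\sqrt N$ the quotient is the PAPPA, denoted
$PF$.

\begin{corollary}\label{pappa}
$PF$ is a subfactor planar para algebra. The monomials
$C_I=c_1^{i_1}\cdots c_m^{i_m}$, for $I\in\Z_N^m$, are an orthonormal basis of
$PF_m$.
\end{corollary}

\begin{proof}
For $d=1$ every entry of the form on $\cT_{2m}$ equals $1$. It is positive
semidefinite of rank one, so $PF_m$ is a Hilbert space of dimension $N^m$. The
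$C_I$ are orthonormal by Lemma \ref{span}.
\end{proof}

\section{Reflection Positivity}

\subsection{General case}
Let $\sS$ be any $\Z_N$ subfactor planar para algebra. For $x\in\sS_m$ put
$v_x=(x^*\otimes1)\bcap$. If $|x|=|y|$, then
\begin{equation}\label{rankone}
\FS^{-m}\bigl(\Theta(x)\otimes_ty\bigr)=v_xv_y^*\;,
\qquad\text{and in particular}\qquad \widehat I=\bcap\bcup\;.
\end{equation}
Indeed, the diagram of $\widehat{a\otimes y}$ consists of $\bcup(y\otimes1)$
above $(1\otimes a)\bcap$, with no exchange of heights. For $a=\rho_\pi(x^*)$,
straightening a zigzag turns the lower part into $v_x$.

Let $\Omega_n=(1\otimes\bcap^{\otimes(n-1)}\otimes1)\bcap$. This is a row of
$n-1$ cabled caps beneath one large one.

\begin{lemma}[\bf Trace Formula]\label{trace}
For neutral $X_1,\dots,X_n\in\sS_{2m}$,
\begin{equation}\label{formula}
\delta^{2m}\tr(X_n\cdots X_1)
=\Omega_n^*\bigl(\widehat X_1\otimes\cdots\otimes\widehat X_n\bigr)\Omega_n\;.
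\end{equation}
In particular, this trace is nonnegative if every $\widehat X_j\ge0$.
\end{lemma}

\begin{proof}
The two top cables of $\widehat X_j$ are, in order, the upper right and lower
right cables of $X_j$. So $\Omega_n$ joins the lower right cable of $X_j$ to
the upper right cable of $X_{j+1}$, with $j$ taken modulo $n$. Likewise
$\Omega_n^*$ joins the left cables. The right side of \eqref{formula} is
therefore the stack $X_n\cdots X_1$ lying on its side, with one cable closed on
each side. The boxes are neutral, so we may turn the stack upright and carry
its left cable around the sphere. This gives the left side.

Neutral boxes on disjoint strings commute, and a product of commuting positive
operators is positive. This proves the last assertion.
\end{proof}

Let $p=\delta^{-m}\bcap\bcup$ be the Jones projection on two cables.

\begin{theorem}[\bf Reflection Positivity in General]\label{RP}
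Let $H\in\sS_{2m}$ be neutral, and put $h=\FS^{-m}(-H)$. Suppose that $h\ge0$,
or more generally that $h=h^*$ and $(1-p)h(1-p)\ge0$. Then for all $\beta\ge0$
and all homogeneous $x\in\sS_m$,
\[
\tr\bigl(e^{-\beta H}(\Theta(x)\otimes_tx)\bigr)\ge0\;.
\]
\end{theorem}

\begin{proof}
Suppose that, for $s\ge0$, we have neutral elements $Y_s=I-sH+O(s^2)$ with
$\widehat Y_s\ge0$. Then \eqref{rankone} and Lemma \ref{trace} give
\[
\tr\bigl(e^{-\beta H}(\Theta(x)\otimes_tx)\bigr)
=\lim_{n\to\infty}\tr\bigl(Y_{\beta/n}^{\,n}\,(\Theta(x)\otimes_tx)\bigr)\ge0\;.
\]
If $h\ge0$, take $Y_s=I-sH$. In general, put $b=\delta^{-m}(h-\frac12ph)$ and
define $Y_s$ by
\[
\widehat Y_s=(1+sb)\,\bcap\bcup\,(1+sb)^*+s(1-p)h(1-p)\ \ge\ 0\;.
\]
The constant term is $\widehat I$, and the coefficient of $s$ is
$hp+ph-php+(1-p)h(1-p)=h$, as required.
\end{proof}

\subsection{Parafermion algebras}
Expand a neutral Hamiltonian in $PF_{2m}$ as
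\[
-H=\sum_{I,I'}J_I^{I'}\,\Theta(C_I)\otimes_tC_{I'}\;,
\]
where $J_I^{I'}=0$ unless $|C_I|=|C_{I'}|$. Reflection invariance means that
$J$ is Hermitian. Let $J_0$ be the submatrix with $I,I'\ne0$.

\begin{theorem}[\bf The Parafermion Criterion]
Let $H$ be neutral and reflection invariant. Then
$\tr(e^{-\beta H}(\Theta(x)\otimes_tx))\ge0$ for all $x\in PF_m$ and all
$\beta\ge0$ if and only if $J_0\ge0$.
\end{theorem}

\begin{proof}
By Corollary \ref{pappa}, the vectors $v_I:=v_{C_I}$ are orthogonal, with
$v_I^*v_I=\delta^m$ and $v_0=\bcap$. By \eqref{rankone},
\[
h=\sum_{I,I'}J_I^{I'}v_Iv_{I'}^*=h^*\;,\qquad
(1-p)h(1-p)=\sum_{I,I'\ne0}J_I^{I'}v_Iv_{I'}^*\;.
\]
If $J_0\ge0$, then Theorem \ref{RP} applies.

Conversely, take a homogeneous $x=\sum_{I\ne0}a_IC_I^*$. For neutral $X$, the
case $n=2$ of \eqref{formula} reads
\[
\delta^{2m}\tr\bigl(X(\Theta(x)\otimes_tx)\bigr)=w^*\widehat Xw\;,
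\]
where $w=(v_x^*\otimes1\otimes1)\Omega_2=(x\otimes1)\bcap=\sum a_Iv_I$.
Taking $X=I$ and $X=-H$, we find
\[
0\le\tr\bigl(e^{-\beta H}(\Theta(x)\otimes_tx)\bigr)
=\beta\sum_{I,I'\neq0}\overline{a_I}\,J_I^{I'}a_{I'}+O(\beta^2)\;.
\]
So the block of $J_0$ in each degree is positive semidefinite, and hence
$J_0\ge0$.
\end{proof}

\section{Positivity for General $\delta$}\label{general}

Put $\mathcal J=\{2\cos\frac\pi k: k=3,4,\dots\}\cup[2,\infty)$.

\begin{theorem}[\bf Rigidity]
Let $\delta>0$. The trace form is positive semidefinite on every $\sP_m$ if and
only if $\delta/\sqrt N\in\mathcal J$.
\end{theorem}

\begin{proof}
Since $\cH_{2m}$ is a nonzero Hilbert space, Theorem \ref{factor} shows that
the form on $\sP_m$ is positive semidefinite exactly when the form on
$\cT_{2m}$ is. Now apply the following classical lemma.
\end{proof}

\begin{lemma}[Jones \cite{Jon83}]
For $d>0$, the form on every $\cT_{2m}$ is positive semidefinite if and only if
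$d\in\mathcal J$.
\end{lemma}

\begin{proof}
We recall the path model \cite{GHJ89} and Wenzl's recursion \cite{Wen87}. Put
$[0]=0$, $[1]=1$, and $[j+1]=d[j]-[j-1]$. Let $k\ge1$ be the first index with
$[k]\le0$. For $d\ge2$ there is none, and we set $k=\infty$. For
$d=2\cos\theta<2$ we have $[j]=\sin j\theta/\sin\theta$. Thus $d\in\mathcal J$
exactly when $k=\infty$ or $[k]=0$.

In that case, take as an orthonormal basis the paths $(1=a_0,a_1,\dots,a_n)$
with steps $\pm1$ and $1\le a_j<k$. Let $\cap_i$ replace the entry $a=a_{i-1}$
by $\sum_b\sqrt{[b]/[a]}\,(a,b,a)$, and let $\cup_i=\cap_i^*$. Distant moves
commute, the weights in a zigzag cancel, and
$\cup_i\cap_i=([a-1]+[a+1])/[a]=d$. So $\langle\pi,\sigma\rangle$ is an inner
product of vectors in a Hilbert space.

Otherwise $[k]<0$. In the Temperley--Lieb algebras put $e_j=\cap_j\cup_j$,
$f_0=1$, $f_1=1$, and
\[
f_{j+1}=f_j-\tfrac{[j]}{[j+1]}\,f_je_jf_j\;,\qquad 1\le j\le k-2\;.
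\]
By induction, $f_j$ is a self-adjoint idempotent, $f_jf_{j-1}=f_j$, and closing
its $j$-th string gives $\frac{[j+1]}{[j]}f_{j-1}$. Indeed, these properties
give $(f_je_jf_j)^2=\frac{[j+1]}{[j]}f_je_jf_j$, and closing the last string of
$f_{j+1}$ gives $(d-\frac{[j]}{[j+1]})f_j=\frac{[j+2]}{[j+1]}f_j$. The closure
of $f_{k-1}^*f_{k-1}=f_{k-1}$ is therefore $[k]<0$.
\end{proof}

\end{document}
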